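\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of localization]{A short proof of Anderson localization\\ for generic deterministic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chulaevsky's theorem on Anderson localization at strong disorder for lattice Schr\"odinger operators whose potential is a generic smooth function sampled along an orbit on a torus. The decay of Green functions is never estimated. Instead, we bound a generalized eigenfunction by exponentials centered at its peaks, and show by truncating it that every peak is resonant at every scale.
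\end{abstract}
\maketitle

\section{Introduction. Statement of the result.}

This paper concerns the operators on $\ell^2(\Z^d)$, $d\ge1$, given by
\[
(H(\omega,\theta)f)(x)=\sum_{y:\,\|y-x\|_1=1}f(y)+gV(x)f(x),
\qquad V(x)=V(x;\omega,\theta)=v(T^x\omega,\theta).
\]
The phase $\omega$ ranges over the torus $\Omega=\mathbb T^\nu$, with its Borel sigma-algebra $\mathfrak F$ and Haar probability measure $\PP$, and $T$ is an action of $\Z^d$ on $\Omega$. The parameter $\theta$ ranges over a probability space $(\Theta,\mathfrak B,\mu)$. The hull $v:\Omega\times\Theta\to\R$ is measurable, and $g>0$.

For an individual hull, localization is a delicate matter. See Sinai \cite{Sin} and Fr\"ohlich, Spencer and Wittwer \cite{FSW} for cosine-like hulls, and \cite{BG,JLS} for analytic ones. Chulaevsky \cite{C11} proved localization for most members of a sufficiently rich family $v(\cdot,\theta)$ of finitely smooth hulls. He observed that, for most $\theta$, at most $\nu+1$ disjoint nearby cubes can be resonant at the same energy, whatever the phase. He then used this fact in a Multi-Scale Analysis (MSA) of Green functions, in the tradition of \cite{FS,FMSS,DK}. The method was applied to Haar-type hulls in \cite{C13}, and to stationary Gaussian hulls by Chulaevsky and Sodin \cite{CS}. The latter paper contains the most compact version of the argument known to us.

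We keep Chulaevsky's count of resonances and replace the analysis of Green functions by a direct argument. Both \cite{C11} and \cite{CS} start from the Combes--Thomas estimate, carry the decay of Green functions to larger scales by iterating resolvent identities across singular regions, and finally convert it into decay of eigenfunctions. The iteration rests on completely non-resonant cubes and a ``radial descent'' lemma in \cite{C11}, and on rectangles, strips and differences of boxes in \cite{CS}. None of these steps is needed below. An induction on scales remains, but its step consists of one truncation of the eigenfunction.

Several ingredients are borrowed. The estimates of Section~\ref{sec:res} are in substance those of \cite{C11,CS}, and we reprove them by Wegner's averaging argument \cite{W}. Lemma~\ref{lem:env} is an elementary case of Ekeland's variational principle \cite{Ek}. Resonance-free shells, decreasing decay rates and the exclusion of double resonances are familiar from the MSA. Local maxima of eigenfunctions are central to the work of Jitomirskaya and Liu \cite{JL} on the almost Mathieu operator. Elgart and Klein \cite{EK} developed an MSA without Green functions for independent potentials, using approximate eigenfunctions and level spacing. What we believe to be new is the use of peaks as the subject of the induction (Lemma~\ref{lem:main}).

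\subsection{Conditions on the dynamical system}

We use the maximum norm $\|\cdot\|$ on $\Z^d$ and the maximum distance on $\Omega$. Two conditions are imposed on $T$ in \cite{C11}, with positive constants $A,C,A',C'$ and for all $\omega,\omega'\in\Omega$:

\smallskip\noindent
\textbf{(USR)} $\dist(T^x\omega,T^y\omega)\ge 4C\|x-y\|^{-A}$ for $x\ne y$;

\smallskip\noindent
\textbf{(DIV)} $\dist(T^x\omega,T^x\omega')\le C'\|x\|^{A'}\dist(\omega,\omega')$ for $x\ne0$.

\smallskip
We need only (DIV). Condition (USR) serves to verify the hypothesis (LVB) below in examples; see \cite[Section 4]{C11}.

\subsection{Cubes and generalized eigenfunctions}

The cube of radius $L$ centered at $u$ is $\Lambda_L(u)=\{x\in\Z^d:\|x-u\|\le L\}$. For a finite set $Q\subset\Z^d$, we write $H_Q$ for the operator $\mathbf 1_QH\mathbf 1_Q$ on $\ell^2(Q)$ and $\Sigma(Q)$ for its spectrum.

A \emph{generalized eigenfunction} with energy $E\in\R$ is a nonzero, polynomially bounded solution of $H\psi=E\psi$. The one result that we quote is the standard Schnol--Berezanskii theorem (see \cite{Ber} or \cite[Section 7]{Ki}): \emph{for any bounded real potential on $\Z^d$, the spectral measure of $H$ is carried by the set of energies that admit a generalized eigenfunction.}

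\subsection{Conditions on the hull}

The main hypothesis of \cite{C11} is the Local Variation Bound, with positive constants $B,C''$:

\smallskip\noindent
\textbf{(LVB)} \emph{For every integer $L\ge1$ and every $x\in\Z^d$ there is a sigma-algebra $\mathfrak B(L,x)\subset\mathfrak B$ such that}
\begin{enumerate}[\rm(i)]
\item \emph{$V(y)$ is $\mathfrak F\times\mathfrak B(L,x)$-measurable for each $y\in\Lambda_{L^4}(x)\setminus\{x\}$;}
\item \emph{given $\mathfrak F\times\mathfrak B(L,x)$, the variable $V(x)$ has a conditional density bounded by $C''L^B$.}
\end{enumerate}

We also make the standing assumption of \cite[Section 1.3]{C11},
\begin{equation}\label{eq:C1}
\|v(\cdot,\theta)\|_{\mathcal C^1(\Omega)}\le\tilde C\qquad\text{for all }\theta\in\Theta.
\end{equation}
Together with (DIV), it gives a constant $C_1\ge1$ such that, for $L\ge1$,
\begin{equation}\label{eq:lip}
|V(x;\omega,\theta)-V(x;\omega',\theta)|\le C_1L^{A'}\dist(\omega,\omega'),
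\qquad x\in\Lambda_L(0).
\end{equation}
The constants $c,\kappa,C_1,C_2,\dots$ depend only on the data $d,\nu,A',B,C',C'',\tilde C$ of the model, unless stated otherwise.

\subsection{Main result}

The following is Theorem 1 of \cite{C11}, with an explicit decay rate and without the assumption (USR).

\begin{theorem}\label{thm:main}
Assume {\rm(DIV)}, {\rm(LVB)} and \eqref{eq:C1}. For every $g\ge e^{20d}$ there is a set $\Theta_\infty(g)\subset\Theta$ with
\[
\mu(\Theta_\infty(g))\ge1-c\,g^{-1/2}
\]
such that the following holds for each $\theta\in\Theta_\infty(g)$ and $\PP$-a.e.\ $\omega$. The spectrum of $H(\omega,\theta)$ is pure point, and for every eigenfunction $\psi$ there are $u\in\Z^d$ and $L\in\mathbb N$ such that
\[
|\psi(y)|\le e^{-m\|y-u\|}\quad\text{whenever }\|y-u\|\ge L,
\qquad\text{where } m=\tfrac15\ln g.
\]
\end{theorem}

\noindent\textbf{\textit{Outline of the proof.}}
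\begin{enumerate}
\item For most $\theta$, resonant cubes never occur in groups of $\nu+2$. Around a given site and at large scales, they almost surely do not even occur in pairs (Corollary~\ref{cor:sparse}).
\item A peak of $\psi$ is a site from which $|\psi|$ grows at most at a prescribed exponential rate. Any polynomially bounded function decays at that rate away from its peaks (Lemma~\ref{lem:env}).
\item Peaks are resonant (Lemma~\ref{lem:main}). If this is known at one scale, then peaks are sparse, so each is surrounded by a wide shell with no peaks. Cutting $\psi$ off inside this shell produces a resonance at the next scale.
\item Two distant peaks would give a pair of resonant cubes. Hence the peaks form a bounded set, and $\psi$ decays exponentially.
\end{enumerate}

\section{Resonances}\label{sec:res}

\subsection{Wegner-type bounds}

\begin{lemma}\label{lem:W}
Let $n,L\ge2$ be integers, and let $Q_1,\dots,Q_n\subset\Lambda_L(u)$ be pairwise disjoint cubes. For $\eps>0$ put
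\[
\mathcal R(\eps)=\Big\{(\omega,\theta):\ \min_{E\in\R}\ \max_{1\le j\le n}\dist(E,\Sigma(Q_j))\le\eps\Big\}.
\]
Then, with constants $C_2,C_3$ that also depend on $n$:
\begin{enumerate}[\rm(A)]
\item $(\PP\times\mu)(\mathcal R(\eps))\le C_2L^{n(d+B)}(\eps/g)^{n-1}$;
\item if $u=0$ and $\eps\le g$, then
\[
\mu\{\theta:\ (\omega,\theta)\in\mathcal R(\eps)\text{ for some }\omega\}
\le C_3L^{n(d+B)+\nu A'}(\eps/g)^{n-1-\nu}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (A) is proved in the Appendix. Let $S$ be the set in (B). It is measurable, because the minimax above is continuous in $\omega$ and measurable in $\theta$. Put $h=\eps/(gC_1L^{A'})\le1$. By \eqref{eq:lip}, moving $\omega$ by at most $h$ moves the eigenvalues of each $H_{Q_j}$ by at most $\eps$. Hence, for $\theta\in S$, the section $\{\omega:(\omega,\theta)\in\mathcal R(2\eps)\}$ contains a ball of radius $h$. By Fubini's theorem,
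\[
h^\nu\mu(S)\le(\PP\times\mu)(\mathcal R(2\eps)),
\]
and (B) follows from (A).
\end{proof}

\subsection{Families of resonant cubes}

Set
\begin{equation}\label{eq:scales}
J=\nu+2,\qquad L_0=16,\qquad L_{k+1}=L_k^{3J},\qquad
\eps_k=g^{1/2}\exp\big(-L_k^{1/(3J)}\big).
\end{equation}

\begin{definition}
A cube $Q$ of radius $L_k$ is \emph{$E$-resonant} if $\dist(E,\Sigma(Q))\le\eps_k$.
\end{definition}

\begin{cor}\label{cor:sparse}
For $g\ge1$ there is a set $\Theta_\infty(g)$ of measure at least $1-cg^{-1/2}$ such that, for each $\theta\in\Theta_\infty(g)$ and $\PP$-a.e.\ $\omega$, the operator $H(\omega,\theta)$ has the following two properties.
\begin{enumerate}
\item[\rm(S1)] For all $u\in\Z^d$, $k\ge0$ and $E\in\R$, the cube $\Lambda_{3L_{k+1}}(u)$ does not contain $J$ pairwise disjoint $E$-resonant cubes of radius $L_k$.
\item[\rm(S2)] For every $u\in\Z^d$ there is $k_0$ such that, for all $k\ge k_0$ and $E\in\R$, the cube $\Lambda_{3L_{k+1}}(u)$ does not contain two disjoint $E$-resonant cubes of radius $L_k$.
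\end{enumerate}
\end{cor}

\begin{proof}
We apply Lemma~\ref{lem:W} with $L=3L_{k+1}$ and $\eps=\eps_k$, taking $n=J$ in (B) and $n=2$ in (A). In both cases the exponent of $\eps_k/g$ equals $1$. After summation over the at most $(3L)^{nd}$ choices of $n$ cubes of radius $L_k$, both bounds are at most
\[
p_k=C_4L_k^{\kappa}\exp\big(-L_k^{1/(3J)}\big)\,g^{-1/2},
\qquad\text{and}\qquad\sum_{k\ge0}p_k\le cg^{-1/2}.
\]
By (B), outside a set of $\theta$ of measure at most $cg^{-1/2}$, property (S1) holds for $u=0$ and \emph{all} $\omega$. It then holds for all $u$, since $V(x+u;\omega,\theta)=V(x;T^u\omega,\theta)$.

By (A) and the Borel--Cantelli lemma, applied for each $u$, property (S2) holds $\PP\times\mu$-almost surely. By Fubini's theorem, it remains to remove a null set of $\theta$.
\end{proof}

\section{Peaks of generalized eigenfunctions}

This section is deterministic. We fix an operator $H=H(\omega,\theta)$ and a generalized eigenfunction $\psi$ with energy $E$.

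\subsection{Peaks and truncations}

\begin{definition}
Let $s>0$. A site $x$ is an \emph{$s$-peak} of $\psi$ if
\[
|\psi(y)|\le e^{s\|y-x\|}|\psi(x)|\qquad\text{for all }y\in\Z^d.
\]
\end{definition}

Note that $\psi$ does not vanish at a peak, and that an $s$-peak is a $t$-peak for all $t\ge s$.

\begin{lemma}\label{lem:env}
For every $s>0$ and $y\in\Z^d$ there is an $s$-peak $z$ such that
\[
|\psi(y)|\le e^{-s\|y-z\|}|\psi(z)|.
\]
\end{lemma}

\begin{proof}
The function $w\mapsto e^{-s\|y-w\|}|\psi(w)|$ tends to zero at infinity, so it attains its maximum at some site $z$. Comparison with $w=y$ gives the stated inequality. Comparison with an arbitrary $w$ gives
\[
|\psi(w)|\le e^{s(\|y-w\|-\|y-z\|)}|\psi(z)|\le e^{s\|w-z\|}|\psi(z)|,
\]
so $z$ is an $s$-peak.
\end{proof}

We detect resonances by using a truncation of $\psi$ as a trial function. Let $0\le\rho\le L$ be integers, and suppose that $\varphi=\mathbf 1_{\Lambda_\rho(x)}\psi$ is nonzero. Since $H\psi=E\psi$, the function $(H-E)\varphi$ vanishes outside the layer
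\[
Y=\{y:\ \rho\le\|y-x\|\le\rho+1\},
\]
and on this layer it is bounded by $2d\max_Y|\psi|$. Moreover, $2d\,|Y|^{1/2}\le2d(2\rho+3)^{d/2}\le e^{d(2+\rho/2)}$. As $H_{\Lambda_L(x)}$ is self-adjoint and $\varphi$ is supported in $\Lambda_L(x)$, we obtain
\begin{equation}\label{eq:trial}
\dist\big(E,\Sigma(\Lambda_L(x))\big)\le\frac{\|(H-E)\varphi\|_2}{\|\varphi\|_2}
\le e^{d(2+\rho/2)}\,\frac{\max_Y|\psi|}{\|\varphi\|_2}.
\end{equation}

\subsection{Scale induction}

Let $g\ge e^{20d}$, and put
\[
\gamma=\tfrac14\ln g\ge5d,\qquad\gamma_k=\gamma\,(1+L_k^{-1}).
\]
Then
\begin{equation}\label{eq:rates}
\gamma\le\gamma_k\le2\gamma,\qquad\gamma_k-\gamma_{k+1}\ge\frac{\gamma}{2L_k}.
\end{equation}

\begin{lemma}\label{lem:main}
Assume {\rm(S1)}. For every $k\ge0$ and every $\gamma_k$-peak $x$ of $\psi$, the cube $\Lambda_{L_k}(x)$ is $E$-resonant.
\end{lemma}

\begin{proof}
\emph{Initial scale.} If $x$ is a $\gamma_0$-peak, then \eqref{eq:trial} with $\rho=0$ gives
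\[
\dist\big(E,\Sigma(\Lambda_{L_0}(x))\big)\le e^{2d+\gamma_0}=e^{2d+17\gamma/16}\le e^{2\gamma-2}\le\eps_0.
\]

\emph{Inductive step.} Assume the assertion for $k$, write $\ell=L_k$, and let $x$ be a $\gamma_{k+1}$-peak. The $J$ shells
\[
\{z:\ \ell^{3j-2}<\|z-x\|\le\ell^{3j}\},\qquad j=1,\dots,J,
\]
lie in $\Lambda_{L_{k+1}}(x)$, and their mutual distances exceed $\ell^4-\ell^3>2\ell$. If each of them contained a $\gamma_k$-peak, the inductive hypothesis would give $J$ disjoint $E$-resonant cubes of radius $\ell$ in $\Lambda_{3L_{k+1}}(x)$, contrary to (S1). So there is an integer $r$, with $\ell\le r\le L_{k+1}/\ell^2$, such that every $\gamma_k$-peak $z$ satisfies
\[
\|z-x\|\le r\qquad\text{or}\qquad\|z-x\|>\ell^2r.
\]

We truncate at the radius $\rho=2r$, so that $\varphi=\mathbf 1_{\Lambda_{2r}(x)}\psi$. Let $y\in Y$; then $2r\le\|y-x\|\le3r$. Lemma~\ref{lem:env} provides a $\gamma_k$-peak $z$ with $|\psi(y)|\le e^{-\gamma_k\|y-z\|}|\psi(z)|$.

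If $\|z-x\|\le r$, then $\|y-z\|\ge r$ and $|\psi(z)|\le\|\varphi\|_2$. Therefore
\[
|\psi(y)|\le e^{-\gamma r}\|\varphi\|_2.
\]

If $\|z-x\|>\ell^2r$, we use the fact that $x$ is a peak for the \emph{smaller} rate $\gamma_{k+1}$. By the triangle inequality, \eqref{eq:rates} and $\ell\ge16$,
\begin{align*}
|\psi(y)|&\le e^{-\gamma_k\|y-z\|+\gamma_{k+1}\|z-x\|}\,|\psi(x)|\\
&\le e^{\gamma_k\|y-x\|-(\gamma_k-\gamma_{k+1})\|z-x\|}\,|\psi(x)|\\
&\le e^{6\gamma r-\gamma\ell r/2}\,|\psi(x)|\ \le\ e^{-\gamma r}\|\varphi\|_2.
\end{align*}

Thus $\max_Y|\psi|\le e^{-\gamma r}\|\varphi\|_2$. Since $\gamma\ge5d$, inequality \eqref{eq:trial} yields
\[
\dist\big(E,\Sigma(\Lambda_{L_{k+1}}(x))\big)\le e^{d(2+r)-\gamma r}\le e^{-r}\le e^{-L_k}\le\eps_{k+1}.\qedhere
\]
\end{proof}

\subsection{Localization: proof of Theorem~\ref{thm:main}}

By Corollary~\ref{cor:sparse}, we may assume that $H$ satisfies (S1) and (S2). Let $\psi$ be any generalized eigenfunction, with energy $E$. By Lemma~\ref{lem:env}, it has a $\gamma$-peak $u$. Take $k_0$ from (S2) for this site, and put $R=2L_{k_0}$.

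We claim that every $\gamma$-peak $z$ lies in $\Lambda_R(u)$. Otherwise $2L_k<\|z-u\|\le2L_{k+1}$ for some $k\ge k_0$. The cubes $\Lambda_{L_k}(u)$ and $\Lambda_{L_k}(z)$ are then disjoint and contained in $\Lambda_{3L_{k+1}}(u)$. Their centers are $\gamma_k$-peaks, so both are $E$-resonant by Lemma~\ref{lem:main}. This contradicts (S2).

Now let $y\in\Z^d$, and let $z\in\Lambda_R(u)$ be the $\gamma$-peak given by Lemma~\ref{lem:env}. Then
\[
|\psi(y)|\le e^{-\gamma\|y-z\|}|\psi(z)|
\le e^{-\gamma\|y-z\|+\gamma\|z-u\|}|\psi(u)|
\le e^{2\gamma R}|\psi(u)|\,e^{-\gamma\|y-u\|}.
\]
Since $m<\gamma$, the right-hand side is at most $e^{-m\|y-u\|}$ for all large $\|y-u\|$.

This proves the decay bound for all generalized eigenfunctions, and in particular for all eigenfunctions. It also shows that every energy admitting a generalized eigenfunction is an eigenvalue. By the Schnol--Berezanskii theorem, the spectral measure is carried by the countable set of eigenvalues, so the spectrum is pure point. \qed

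\begin{remark}
Given $\eta\in(0,1)$ and $p>0$, the same proof yields the rate $m=(1-\eta)\ln g$ outside a set of $\theta$ of measure $O(g^{-p})$, for $g$ large. Choose integers $J\ge\nu+1+4p/\eta$ and $L_0\ge16/\eta$, replace $g^{1/2}$ by $g^{1-\eta/4}$ in \eqref{eq:scales}, and take $\gamma=(1-\eta/2)\ln g$. Lemma~\ref{lem:W}(B) then gives the factor $g^{-p}$. At the initial scale, $e^{2d+\gamma_0}\le e^{2d}g^{1-7\eta/16}\le\eps_0$ for large $g$. The rest of the argument is unchanged.
\end{remark}

\section*{Appendix. Proof of Lemma~\ref{lem:W}(A)}

Let $\EE$ denote the expectation with respect to $\PP\times\mu$. For $x\in Q_j$ and $E\in\R$, put
\[
w_x(E)=\operatorname{Im}\,(H_{Q_j}-E-i\eps)^{-1}(x,x)>0.
\]
By the spectral theorem, $\int_\R w_x(E)\,dE=\pi$. By the Schur complement formula,
\[
w_x(E)=\operatorname{Im}\frac1{gV(x)-\zeta},
\]
where $\operatorname{Im}\zeta\ge\eps$ and $\zeta$ depends on the potential only through its values on $Q_j\setminus\{x\}$. The integral of this expression over $V(x)\in\R$ equals $\pi/g$. Since $\Lambda_L(u)\subset\Lambda_{L^4}(x)$, condition (LVB) gives
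\[
\EE\big[w_x(E)\,\big|\,\mathfrak F\times\mathfrak B(L,x)\big]\le\beta:=\pi C''L^B/g.
\]
It also shows that $w_y(E)$ is $\mathfrak F\times\mathfrak B(L,x)$-measurable for every $y$ in one of the other cubes. Thus, for $x_j\in Q_j$, we can remove the factors one at a time to get
\[
\EE\big[w_{x_1}(E)\cdots w_{x_n}(E)\big]\le\beta^{n-1}\,\EE\big[w_{x_1}(E)\big].
\]
Integrating in $E$ and summing over $x_1,\dots,x_n$, we find that
\[
X:=\int_\R\ \prod_{j=1}^n\ \sum_{x\in Q_j}w_x(E)\,dE
\qquad\text{satisfies}\qquad\EE X\le\pi(3L)^{nd}\beta^{n-1}.
\]

On $\mathcal R(\eps)$ there is an interval of length $2\eps$ whose points lie within $2\eps$ of every $\Sigma(Q_j)$. For $E$ in this interval and every $j$, counting eigenvalues with multiplicity,
\[
\sum_{x\in Q_j}w_x(E)=\sum_{\lambda\in\Sigma(Q_j)}\frac{\eps}{(\lambda-E)^2+\eps^2}\ge\frac1{5\eps}.
\]
Hence $X\ge2\cdot5^{-n}\eps^{1-n}$ on $\mathcal R(\eps)$, and (A) follows from Markov's inequality. \qed

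\end{document}
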